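\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\set}[1]{\left\{ #1 \right\}}

\begin{document}

\title[A short proof of regularity for the composite membrane]
{A Short Proof of Regularity for the Composite Membrane Problem in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(u,D)$, with $D=\set{u\le c}$, minimize
\[
\int_\Om \abs{\nabla u}^2+\al\int_D u^2
\]
over $u\in H^1_0(\Om)$, $\|u\|_2=1$, $\abs{D}=A$, where $\Om\subset\R^2$.
Chanillo, Kenig and To proved that, in the physical range of $\al$, $u$ is
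locally $C^{1,1}$ and $\p\set{u>c}$ is a finite union of disjoint analytic
curves. We give a short proof that compares two elementary estimates for the
area of the set where $u$ is close to $c$. It needs no blow-up and no second
variation formula. It applies to every $\al>0$, and shows that $\nabla u$
vanishes nowhere on the whole level set $\set{u=c}$.
\end{abstract}
\maketitle

\section{Introduction}\label{s-intro}

Let $\Om\subset\R^2$ be a bounded, connected Lipschitz domain, and let
$\al>0$ and $0<A<\abs{\Om}$ be given. The composite membrane problem is
\begin{equation}\label{e-problem}
\la=\inf_{u\in H^1_0(\Om),\ \|u\|_2=1,\ \abs{D}=A}\
\int_\Om\abs{\nabla u}^2+\al\int_D u^2 ,
\end{equation}
where $D$ ranges over measurable subsets of $\Om$. If $(u,D)$ is a minimizing
configuration, then $u$ is a first eigenfunction, which we take to be
positive, and
\begin{equation}\label{e-EL}
-\Delta u+\al\chi_D u=\la u \quad\text{weakly in }\Om .
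\end{equation}
The range $\al<\la$ arises when one minimizes the fundamental frequency of a
membrane of given shape and mass \cite{CGIKO}.

Minimizers exist, and their basic properties were found in
\cite{CGIKO,CGK}. We use the following two, which hold for all $\al>0$.
\begin{enumerate}[label=(\Alph*)]
\item \cite[Theorem 1]{CGIKO} We have $u\in C^1(\Om)\cap C(\overline\Om)$,
$u=0$ on $\p\Om$, and $D=\set{u\le c}$ up to a null set, for some constant $c$.
\item \cite[Lemma 3]{CGK}, \cite[Theorem 8]{CGIKO} If $u(P)=c$ and
$\nabla u(P)\ne0$, then $\set{u=c}$ is a real-analytic curve near $P$.
\end{enumerate}
Since $u>0$ and $A>0$, we have $c>0$. From now on $(u,D)$ is a fixed
minimizing configuration, and
\[
D=\set{u\le c},\qquad U=\set{u>c}.
\]

The difficulty lies at the points of $\set{u=c}$ where $\nabla u=0$. Blow-up
limits at such points were studied in \cite{Sh,CK}. Chanillo, Kenig and To
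\cite{CKT} excluded them from $\p U$ when $\al<\la$. They derive a second
variation formula along regular arcs of $\p U$, combine it with the
classification of blow-ups to obtain $C^{1,1}$ bounds, and finish with a
topological study of the components of $U$. Their work has a precursor in the
paper of Monneau and Weiss \cite{MW} on a related problem without volume
constraint. More recently, Ferreri, Mazari-Fouquer and Prunier \cite{FMP}
treated a wide class of control problems by blow-up and second order
conditions. Cao, Wang and Wang \cite{CaoWW} adapted the method of \cite{CKT}
to energy-maximizing vortex patches, where they also identify the whole level
set with the boundary of the patch.

We give a new proof of the two main theorems of \cite{CKT}, with no
restriction on $\al>0$.

\begin{thm}\label{t-C11}
$u\in C^{1,1}_{\mathrm{loc}}(\Om)$.
\end{thm}

\begin{thm}\label{t-boundary}
The set $U$ has finitely many connected components, and their closures are
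pairwise disjoint. Each component is bounded by finitely many disjoint simple
closed real-analytic curves, along which $\abs{\nabla u}>0$. Furthermore, $u$
is real-analytic in $U$ up to the boundary, $\p U=\set{u=c}$, and $D$ agrees
up to a null set with $\Om\setminus\overline U$, whose boundary in $\Om$ is
$\p U$.
\end{thm}

Both follow quickly from the next statement, which we prove in sections
\ref{s-exchange} and \ref{s-gradient} using only (A).

\begin{thm}\label{t-gradient}
$\nabla u\neq0$ at every point of $\set{u=c}$.
\end{thm}

The introduction of \cite{CKT} suggests that in a dumbbell the set
$\set{u=c}$ might contain an isolated point surrounded by $\set{u<c}$.
Theorem \ref{t-gradient} shows that this never happens for a minimizer.

The proof looks at the area of $\set{\abs{u-c}\le\ep}\cap B_r(P)$. Minimality
makes it at most a constant times $\ep/\log(1/r)$. If $u(P)=c$ and
$\nabla u(P)=0$, then the boundedness of $\Delta u$ alone makes it at least a
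constant times $\ep\log\log(1/r)/\log(1/r)$, for a suitable $\ep$ of order
$r^2$. These bounds are incompatible for small $r$.

Two ideas are taken from \cite{CKT}: to vary $u$ and $D$ at the same time,
and to play minimality against the log-Lipschitz bound for $\nabla u$ (see
\cite[Lemma 3.2]{CKT}). Exchanging sets of equal measure is the usual
rearrangement argument, as in \cite{CGIKO}. Linear bounds for the measure of
a set like $\set{\abs{u-c}\le\ep}$ are familiar as hypotheses in bang-bang
control, see for example \cite{CasasWW}. The gain here comes from working
with this set in place of arcs of the free boundary. We never have to find
such arcs near a singular point, and that search is what required the
blow-ups and the topology in \cite{CKT}.

The argument is two-dimensional, since it rests on the logarithmic decay of
the capacity of a small disc. We make no claim in higher dimensions.

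\section{Exchange inequality}\label{s-exchange}

Minimality enters only through the following lemma.

\begin{lem}\label{l-exchange}
There is a constant $C_0$ such that, for all measurable $E\subset D$ and
$F\subset U$ with $\abs{E}=\abs{F}$ and all $v\in H^1_0(\Om)$,
\[
\int_E(u+v)^2-\int_F(u+v)^2\le C_0\int_\Om\abs{\nabla v}^2 .
\]
\end{lem}

\begin{proof}
Put $Q(w)=\int_\Om\abs{\nabla w}^2+\al\int_Dw^2-\la\int_\Om w^2$. The set
$(D\setminus E)\cup F$ has measure $A$, so the definition of $\la$ gives
\[
Q(u+v)-\al\int_E(u+v)^2+\al\int_F(u+v)^2\ge0 .
\]
By \eqref{e-EL}, $u$ is $Q$-orthogonal to all of $H^1_0(\Om)$. Hence
$Q(u+v)=Q(v)$, and by Poincar\'e's inequality this is at most a constant
times $\int_\Om\abs{\nabla v}^2$.
\end{proof}

We will take one of $E$, $F$ close to a given point $P$. The next lemma
provides room for the other one away from $P$.

\begin{lem}\label{l-room}
Let $P\in\Om$. There are $R,\kappa,\ep_0>0$, with
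$\overline{B_R(P)}\subset\Om$, such that for $0<\ep\le\ep_0$ each of the sets
\[
T_-=\set{c-\ep<u<c}\setminus B_R(P),\qquad
T_+=\set{c<u<c+\ep}\setminus B_R(P)
\]
has measure at least $\kappa\ep$.
\end{lem}

\begin{proof}
The open sets $\set{u<c}$ and $\set{u>c}$ are non-empty, the first because
$u=0$ on $\p\Om$ and the second because $A<\abs{\Om}$. Since
$\Om\setminus\set{P}$ is connected, it contains a polygonal path
$\ga:[0,l]\to\Om\setminus\set{P}$, parametrized by arc length, with
$u(\ga(0))<c<u(\ga(l))$. Take $R$ and $\ep_0$ so small that
$\overline{B_R(P)}\subset\Om$ and that every translate $\ga+z$,
$\abs{z}\le R$, stays in $\Om\setminus B_R(P)$ and runs from
$\set{u<c-\ep_0}$ to $\set{u>c+\ep_0}$. Let $K$ be the maximum of
$\abs{\nabla u}$ on the union of these translates, which is compact.

The function $t\mapsto u(\ga(t)+z)$ is $K$-Lipschitz and takes every value in
$[c-\ep,c+\ep]$. Therefore
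\[
\int_0^l\chi_{T_\pm}(\ga(t)+z)\,dt\ge\frac{\ep}{K}.
\]
Integrating over $\abs{z}<R$ and using Fubini's theorem, we get
$l\abs{T_\pm}\ge\pi R^2\ep/K$.
\end{proof}

We can now prove the upper bound for the area.

\begin{lem}\label{l-upper}
Let $P\in\Om$. There are $C,r_0,\ep_0>0$ such that, for $0<r<r_0$ and
$0<\ep\le\ep_0$,
\[
\abs{\set{\abs{u-c}\le\ep}\cap B_r(P)}\le\frac{C\ep}{\log(1/r)} .
\]
\end{lem}

\begin{proof}
Take $R,\kappa,\ep_0$ from Lemma \ref{l-room}, decreasing $\ep_0$ so that
$\ep_0\le c/4$. For $r<R$ set
\[
S=\set{\abs{u-c}\le\ep}\cap B_r(P),\qquad m=\min\set{\abs{S}/2,\ \kappa\ep}.
\]
Let $\eta$ equal $1$ in $B_r(P)$, $0$ outside $B_R(P)$, and
$\log(R/\abs{x-P})/\log(R/r)$ in between. Then $\eta\in H^1_0(\Om)$ and
$\int\abs{\nabla\eta}^2=2\pi/\log(R/r)$.

At least one of $S\cap D$ and $S\cap U$ has measure $\ge m$. Accordingly, we
choose sets $E$ and $F$ of measure exactly $m$, and a function $v$, as
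follows.
\begin{enumerate}[label=\roman*.]
\item If $\abs{S\cap D}\ge m$, take $E\subset S\cap D$, $F\subset T_+$ and
$v=3\ep\eta$. Then $u+v\ge c+2\ep$ on $E$, and $0\le u+v\le c+\ep$ on $F$.
\item Otherwise, take $E\subset T_-$, $F\subset S\cap U$ and $v=-3\ep\eta$.
Then $u+v\ge c-\ep$ on $E$, and $0\le u+v\le c-2\ep$ on $F$.
\end{enumerate}
In both cases the values of $(u+v)^2$ on $E$ exceed those on $F$ by at least
$\ep(2c-3\ep)\ge c\ep$. Lemma \ref{l-exchange} gives
\[
c\ep m\le\frac{18\pi C_0\,\ep^2}{\log(R/r)},\qquad\text{that is,}\qquad
m\le\frac{18\pi C_0}{c}\,\frac{\ep}{\log(R/r)} .
\]
If $r$ is below a threshold independent of $\ep$, the last expression is less
than $\kappa\ep$, so that $m=\abs{S}/2$. For small $r$ we also have
$\log(R/r)\ge\frac12\log(1/r)$, and the lemma follows.
\end{proof}

\section{Non-vanishing of the gradient on $\set{u=c}$}\label{s-gradient}

The lower bound for the area holds for any function with bounded Laplacian.
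We first record two standard facts about such functions. Discs are centered
at the origin unless a center is shown.

\begin{lem}\label{l-standard}
Let $w$ be $C^1$ near $0\in\R^2$, with $\Delta w\in L^\infty$ in the sense of
distributions, $w(0)=0$ and $\nabla w(0)=0$. There is $M>0$ such that, for
all small $s>0$,
\begin{enumerate}[label=\roman*.]
\item $\abs{w}\le Ms^2$ at some point of $\p B_s$;
\item $\abs{\nabla w}\le Ms\log(1/s)$ at every point of $\p B_s$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\abs{\Delta w}\le b$ in a small disc $B=B_\rho$, $\rho<1$. The functions
$b\abs{x}^2/4\pm w$ are subharmonic and vanish at $0$. Hence the mean of $w$
over $\p B_s$ is at most $bs^2/4$ in absolute value. Since $w$ attains its
mean somewhere on the circle, this proves i.

In $B$, the function $w$ is the sum of a harmonic function, whose gradient is
Lipschitz near $0$, and the logarithmic potential $N$ of $\chi_B\Delta w$. In
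complex notation,
\[
\abs{\nabla N(x)-\nabla N(0)}
\le\frac{b}{2\pi}\int_B\abs{\frac1{x-y}+\frac1y}\,dy
=\frac{b\abs{x}}{2\pi}\int_B\frac{dy}{\abs{y}\abs{x-y}} .
\]
By scaling, the region $\abs{y}<2\abs{x}$ contributes at most an absolute
constant to the last integral. On the rest of $B$ we have
$\abs{x-y}\ge\abs{y}/2$, so the contribution is at most
$4\pi\log(1/\abs{x})$. As $\nabla w(0)=0$, this proves ii.
\end{proof}

\begin{lem}\label{l-lower}
Let $w$ and $M$ be as in Lemma \ref{l-standard}. For all small $r>0$,
\[
\abs{\set{\abs{w}\le3Mr^2}\cap B_r}\ge\frac{r^2\log\log(1/r)}{2\log(1/r)} .
\]
\end{lem}

\begin{proof}
Write $L=\log(1/r)>1$, and let $r/\sqrt L<s<r$. Then $\log(1/s)\le2L$, so
$\abs{\nabla w}\le2MsL$ on $\p B_s$. Starting at a point of $\p B_s$ where
$\abs{w}\le Ms^2$, follow this circle for a length $r^2/(sL)$. This length is
less than $s$, so the arc does not overlap itself. On the arc,
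\[
\abs{w}\le Ms^2+2MsL\cdot\frac{r^2}{sL}\le3Mr^2 .
\]
Integration in polar coordinates now gives
\[
\abs{\set{\abs{w}\le3Mr^2}\cap B_r}
\ge\int_{r/\sqrt L}^{r}\frac{r^2}{sL}\,ds=\frac{r^2\log L}{2L}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-gradient}]
Suppose that $u(P)=c$ and $\nabla u(P)=0$. By \eqref{e-EL} and (A),
$\Delta u$ is bounded, so Lemma \ref{l-lower} applies to $w(x)=u(P+x)-c$.
Comparing with Lemma \ref{l-upper} for $\ep=3Mr^2$, we find that
\[
\frac{r^2\log\log(1/r)}{2\log(1/r)}\le\frac{3CMr^2}{\log(1/r)}
\]
for all small $r$. Thus $\log\log(1/r)\le6CM$, which is false as $r\to0$.
\end{proof}

\section{$C^{1,1}$ regularity and the structure of $\set{u>c}$}\label{s-regularity}

What remains is routine. Since $u$ is continuous on $\overline\Om$ and
vanishes on $\p\Om$, the set $\set{u=c}$ is a compact subset of $\Om$. By
Theorem \ref{t-gradient} and (B), it is a compact one-dimensional
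real-analytic submanifold without boundary. Hence it is a finite union of
disjoint simple closed real-analytic curves $\Gamma_1,\dots,\Gamma_n$. By the
implicit function theorem, each $P\in\set{u=c}$ has a neighborhood $V$ which
the arc $V\cap\set{u=c}$ divides into two connected pieces
\[
V_+=V\cap\set{u>c},\qquad V_-=V\cap\set{u<c},
\]
and the arc lies in the boundary of both.

We use classical boundary regularity for linear equations in the following
form. Suppose that $w$ solves $-\Delta w=\mu w$, with $\mu$ constant, on one
side of a real-analytic arc, and that $w$ is continuous up to the arc and
constant on it. Then $w$ is smooth up to the arc \cite[Section 6.4]{GT}, and
in fact real-analytic up to it \cite{MN}.

\begin{proof}[Proof of Theorem \ref{t-C11}]
We have $-\Delta u=\la u$ in $\set{u>c}$ and $-\Delta u=(\la-\al)u$ in
$\set{u<c}$, so $u$ is real-analytic in these open sets. If $u(P)=c$, the
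result just quoted shows that $u$ is real-analytic up to the arc in each of
$V_+$ and $V_-$. So near $P$ the gradient of $u$ has bounded derivatives on
both sides of a smooth arc, and it is continuous across the arc. It is
therefore Lipschitz near $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-boundary}]
By continuity $\p U\subset\set{u=c}$, and the local description above gives
the reverse inclusion. It also shows that each $P\in\set{u=c}$ lies in the
closure of exactly one component of $U$, namely the one containing $V_+$.
This component is locally constant as a function of $P$, so it is constant
along each $\Gamma_i$.

Every component of $U$ has a non-empty boundary contained in $\p U$. This
boundary is therefore a union of some of the curves $\Gamma_i$, and no curve
belongs to two components. It follows that there are at most $n$ components
and that their closures are disjoint. The gradient does not vanish on the
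curves by Theorem \ref{t-gradient}, and analyticity of $u$ up to $\p U$ was
shown in the preceding proof. Finally, $\Om\setminus\overline U=\set{u<c}$.
This set differs from $D$ by the null set $\Gamma_1\cup\dots\cup\Gamma_n$,
which is its boundary in $\Om$.
\end{proof}

\end{document}
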